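\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[algo2e,linesnumbered,ruled]{algorithm2e}
\DontPrintSemicolon
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{Asymptotically Exact Calibration of Network Signflip Parallel Analysis,\\from Polylogarithmic Degrees to Dense Graphs}
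\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network signflip parallel analysis (NetFlipPA), proposed by Hong and Cape, chooses an embedding dimension by comparing the eigenvalues of a normalized adjacency matrix with the norms of randomly signflipped copies.
Its existing guarantee concerns dense graphs and is too coarse to say how often the choice is right.
This paper determines that probability.
When the cutoff is the $r$-th smallest of $T$ signflipped norms, the method selects exactly the outlying eigenvalues with probability $r/(T+1)+o(1)$, as though the edge noise were symmetric.
The result covers degree-corrected blockmodels and other low-rank models with a delocalized spectral edge, every degree normalization, and every average degree between a power of $\log n$ and $n$.
With one deflation step, it holds at all noncritical signal strengths.
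The proof identifies no limit law and uses no eigenvalue rigidity.
It rests on a parity argument showing that the skewness of the edges is invisible to the extreme eigenvalues down to the scale $\mathrm{polylog}(n)/n$.
\end{abstract}

\noindent\textbf{Keywords:} Spectral methods, network analysis, randomization tests, rank estimation, sparse random matrices.

\section{Introduction}

Spectral embeddings describe each node of a network by its coordinates in a few eigenvectors, and they are a standard first step in clustering, visualization and testing.
Whoever uses them must decide how many eigenvectors to keep.
Ideally that decision would come with a known probability of error, and the probability would not depend on the sparsity, degree profile or signal strength of the network, none of which is known in advance.

Parallel analysis \cite{horn,buja} makes the decision by comparing the data with randomized copies of itself.
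Hong and Cape \cite{hongcape} brought this idea to networks.
Their method, NetFlipPA, flips the signs of the entries of a normalized adjacency matrix at random and keeps the eigenvalues that exceed the resulting operator norms.
For dense degree-corrected stochastic blockmodels (DCSBMs) with weak communities, they prove that a signflipped norm is within $O(\sqrt{\log n/n})$ of the noise floor, that is, the norm of the noise component.

The decision is made on a finer scale than this.
The first eigenvalue that should be discarded sits at the noise floor itself, and in a dense graph it fluctuates by about $n^{-2/3}$, as does the cutoff.
The probability of a correct selection was therefore left undetermined.
Hong and Cape list three related open problems: how the number of trials and the quantile govern the error, how to stop strong communities from inflating the cutoff (``shadowing''), and what happens in sparse heterogeneous graphs.

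For symmetrically distributed noise and no signal, exchangeability would settle the first problem \cite{hsd}.
Networks offer no such symmetry.
A centered sparse Bernoulli variable is extremely skewed, the normalization depends on the noise, and the signal gets flipped along with the noise.
Nor can one appeal to the Tracy--Widom law, since already for Erd\H{o}s--R\'enyi graphs the extreme eigenvalues become Gaussian when the degree falls below $n^{1/3}$ \cite{hly,heknowles}.
We show that NetFlipPA nevertheless behaves like an exact randomization test.
Our contributions are as follows.

\begin{enumerate}
\item We find the asymptotic error probability of NetFlipPA (Theorem~\ref{thm:main}).
With the $r$-th smallest of $T$ signflipped norms as cutoff, it under-selects with probability $o(1)$ and over-selects with probability $1-r/(T+1)+o(1)$.
The average degree can range from a power of $\log n$ to $n$, and the rank and the degree heterogeneity can grow with it.
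For the normalized Laplacian, the method also gives a lower confidence bound on the number of communities with no assumption on the signal strength.

\item We remove shadowing.
One data-driven deflation step makes these statements hold for arbitrarily strong communities, together with weak ones just above the detection threshold.

\item We prove a general reason for the exactness.
The noise floor and its signflip estimates are jointly exchangeable at resolution $\mathrm{polylog}(n)/n$ (Theorem~\ref{thm:exch}), and they are not tied at that resolution (Theorem~\ref{thm:ties}).
The key step is a short parity lemma for functions that are invariant under conjugation by diagonal sign matrices.
\end{enumerate}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:method} describes the method.
Section~\ref{sec:theory} gives the model and the results, Section~\ref{sec:related} compares them with earlier work, and Section~\ref{sec:conclusion} discusses what remains open.
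All proofs are in the appendix.

\section{Notation and Mathematical Preliminaries}
\label{sec:notation}

A prime denotes transposition, $\circ$ the entrywise product, $\be_i$ a standard basis vector, and $\langle x\rangle$ the average of the entries of $x\in\R^n$.
Products and quotients of vectors are entrywise.
We write $\|\cdot\|$ for the Euclidean and operator norms.
The Frobenius norm, nuclear norm, largest row norm and largest absolute entry are $\|\cdot\|_\F$, $\|\cdot\|_*$, $\|\cdot\|_{2,\infty}$ and $\|\cdot\|_{\max}$.
A symmetric matrix $H$ has eigenvalues $\lambda_1(H)\ge\dots\ge\lambda_n(H)$, of which $n_-(H)$ are negative.
Inequalities between symmetric matrices refer to the semidefinite order, with scalars standing for multiples of the identity.
A \emph{signflip matrix} $R$ is symmetric with independent uniform $\pm1$ entries on and above the diagonal.
Signflip matrices with different superscripts are independent of each other and of the network.

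Limits are taken as $n\to\infty$, with the normalization exponent $\alpha\in\R$ fixed.
Constants $C$ depend only on $\alpha$.
The model has a parameter $\ell=\ell_n\ge\log n$, and $a\lesssim b$ means that $|a|\le\ell^Cb$ for large $n$.
An event has \emph{overwhelming probability} if it fails with probability $O(n^{-c})$ for every fixed $c$.

\section{NetFlipPA with Optional Deflation}
\label{sec:method}

Let $A$ be the adjacency matrix, $\bd=A\one$ the degree vector and $D=\diag(\bd)$.
Following \cite{ali,hongcape}, we consider
\[
L\coloneqq\bar d^{\,2\alpha-1/2}\,D^{-\alpha}\Bigl(A-\frac{\bd\bd'}{\one'\bd}\Bigr)D^{-\alpha},
\]
with zero degrees contributing zero rows.
The choice $\alpha=0$ gives the modularity matrix and $\alpha=1/2$ the centered normalized Laplacian.
Here $\bar d$ is the average expected degree.
It only fixes a convenient scale, since Algorithm~\ref{alg} gives the same output for every positive multiple of $L$.

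\begin{algorithm2e}[h]
\caption{NetFlipPA with optional deflation}
\label{alg}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{Matrix $L$, number of trials $T$, index $r\in\{1,\dots,T\}$.}
\Output{Numbers $\hat k_+$ and $\hat k_-$ of positive and negative eigenvalues to keep.}
$M\gets L$\;
(Deflation) Replace by zero each eigenvalue of $M$ whose magnitude exceeds $\kappa\coloneqq\|L\|_{2,\infty}\log n$\;
\lFor{$t=1$ \KwTo $T$}{$\chi^{(t)}\gets\|R^{(t)}\circ M\|$}
$\bar\chi\gets$ the $r$-th smallest of $\chi^{(1)},\dots,\chi^{(T)}$\;
$\hat k_\pm\gets\#\{k:\lambda_k(\pm L)>\bar\chi\}$\;
\end{algorithm2e}

Without its second line, this is the algorithm of Hong and Cape, with their quantile written as an order statistic.
Deflation as a remedy for shadowing is due to Dobriban and Owen \cite{dobowen}.
Our version removes only eigenvalues far above the noise floor, so it needs no preliminary estimate of the dimension.

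\section{Theoretical Guarantees}
\label{sec:theory}

We first describe the model and the dimension to be selected.
We then study the effect of signflipping on the noise floor and locate the eigenvalues of $L$.
Section~\ref{sec:main} combines these results.

\subsection{Low-Rank Networks with Independent Edges}

Let $A$ be symmetric with independent entries $A_{ij}\in[0,1]$ for $i\le j$.
Weighted edges are allowed, and the diagonal is sampled as in \cite{hongcape}.
Put $P=\E A$, $\mu=P\one$, $\bar d=\langle\mu\rangle$ and $q=\sqrt{\bar d}$.
Define
\[
W\coloneqq\diag(\mu/\bar d)^{-\alpha},\qquad
X\coloneqq q^{-1}W(A-P)W,\qquad
S_{ij}\coloneqq\E X_{ij}^2,\qquad
V\coloneqq\diag(\bd/\mu)^{2\alpha}.
\]
The noise component of $L$ is
\[
N\coloneqq\bar d^{\,2\alpha-1/2}D^{-\alpha}(A-P)D^{-\alpha}=V^{-1/2}XV^{-1/2},
\]
and $\|N\|$ is the \emph{noise floor}.
Unlike \cite{hongcape}, we normalize the noise by the observed degrees.
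The first-order location of the noise floor is
\begin{equation}
\label{eq:edge}
E_*\coloneqq\min_{m\in(0,\infty)^n}\ \max_i\Bigl\{\frac1{m_i}+(Sm)_i\Bigr\}.
\end{equation}
From now on $m$ denotes the minimizer.
It is unique and solves the quadratic vector equation $1/m+Sm=E_*\one$ (Lemma~\ref{lem:edge}).

\begin{assumption}
\label{as:model}
There is $\ell\ge\log n$ such that the following hold.
\begin{enumerate}
\item (Sparsity) $\bar d\ge\ell^{C_0}$, where $C_0=C_0(\alpha)$ is a sufficiently large constant.
\item (Heterogeneity) $\Var A_{ij}\ge\bar d/(\ell n)$ and $P_{ij}\le\ell\bar d/n$ for all $i,j$.
\item (Incoherence) $P=U\Lambda U'$ with $U'U=I$, $\Lambda$ diagonal and invertible, and $\|U\|_{2,\infty}\le\ell/\sqrt n$.
\item (Delocalized edge) $\|m\|_\infty\le\ell$.
\end{enumerate}
\end{assumption}

One may take $\ell=\log n$, or let $\ell$ be a small power of $\bar d$.
The third condition implies $\rank P\le\ell^2$, but it leaves the eigenvalues of $P$ unrestricted.
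The fourth is a version of the boundedness condition of \cite{aek}.
It prevents a few atypical nodes from creating a noise eigenvalue of their own.

Throughout, we assume that Algorithm~\ref{alg} is run with deflation, or else that it is run without deflation and the signal is weak in the sense that
\begin{equation}
\label{eq:weak}
\bigl\|P-\mu\mu'/\one'\mu\bigr\|\le\ell q.
\end{equation}
The weak-community regime of \cite{hongcape} satisfies \eqref{eq:weak}.

To define the target dimension, let $\omega=W^{-1}\one/\|W^{-1}\one\|$ and set
\[
Q\coloneqq[\,WU,\ \omega\,],\qquad
\Omega^\pm\coloneqq\diag(\pm\Lambda/q,\ E_*),\qquad
\mathcal C^\pm\coloneqq(\Omega^\pm)^{-1}-Q'\diag(m)Q.
\]
Let $k_++1$ and $k_-$ be the numbers of eigenvalues greater than $1$ of $\diag(m)Q\Omega^+Q'$ and $\diag(m)Q\Omega^-Q'$, respectively.
The shift by one accounts for the leading eigenvalue, which the centering in $L$ removes.
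The matrix $\mathcal C^\pm$ is singular exactly when one of these eigenvalues equals $1$.
Some of our results exclude this critical case.

\begin{assumption}[No Critical Signal]
\label{as:crit}
The singular values of $\mathcal C^+$ and $\mathcal C^-$ are at least $1/\ell$.
\end{assumption}

Theorem~\ref{thm:stick} shows that $k_+$ and $k_-$ count the eigenvalues of $L$ that separate from the noise.
For $\alpha\ne1/2$ the centering can itself create such an eigenvalue \cite{ali}, which is then included in the count.

\subsection{Examples}

By Lemma~\ref{lem:edge}, the edge is delocalized whenever $nS_{ij}$ is bounded above and below by constants and each row of $nS$ is uniformly within $O(1/\ell)$ of at least a constant times $n/\ell$ rows.
Consider a Bernoulli DCSBM $P_{ij}=\theta_i\theta_jB_{g_ig_j}$ with a fixed number of communities of comparable sizes.
Suppose that the entries of $B$ are bounded above and below by positive constants and that $P_{ij}$ is bounded away from $1$.

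\begin{example}[Any Normalization and Density]
Up to a common scale factor, draw the $\theta_i$ independently from fixed laws that may depend on the community.
Let each law be finitely supported in $(0,\infty)$, or supported on a compact interval in $(0,\infty)$ with a density bounded below.
The rows of $nS$ are Lipschitz in the rescaled $\theta_i$.
Hence, with probability tending to one over $\theta$, Assumption~\ref{as:model} holds with $\ell=\log n$ whenever $\bar d\ge(\log n)^{C_0}$.
This includes the simulation models of \cite{hongcape}.
\end{example}

\begin{example}[Unbounded Degree Heterogeneity]
For $\alpha=1/2$, the ratio $S_{ij}/(1-P_{ij})$ depends only on $g_i$ and $g_j$.
If $\max P_{ij}\le1/\ell$ and $\bar d\ge\ell^{C_0}$, then Assumption~\ref{as:model} holds for every $\theta$ with $\max\theta_i/\min\theta_i\le\ell^{1/3}$.
\end{example}

\begin{example}[The Threshold]
In a symmetric blockmodel with equal blocks, $W=I$ and the rows of $S$ have a common sum $\sigma^2$.
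Then $m_i=1/\sigma$ and $E_*=2\sigma$.
A nonleading eigenvalue $\lambda$ of $P$ is counted exactly when $\lambda^2>\sum_j\Var A_{ij}$, which is the Kesten--Stigum condition.
\end{example}

\subsection{Influence of Signflipping on the Noise Floor}

Fix the resolution
\[
\eta\coloneqq\ell^{C_1}/n,\qquad C_1\coloneqq C_0/200.
\]
For $\mathcal B\subset\R^{T+1}$, let $\mathcal B^\epsilon$ be the set of points at $\ell_\infty$ distance at most $\epsilon$ from $\mathcal B$.
The first theorem compares the noise floor and its estimates with a vector that is exactly exchangeable.

\begin{theorem}[Exchangeability of the Noise Floor and Its Estimates]
\label{thm:exch}
Under Assumption~\ref{as:model}, for fixed $T$ and uniformly over Borel sets $\mathcal B\subset\R^{T+1}$,
\[
\Pr\Bigl[\bigl(\|R^{(0)}\circ N\|,\dots,\|R^{(T)}\circ N\|\bigr)\in\mathcal B\Bigr]
\le\Pr\Bigl[\bigl(\|N\|,\chi^{(1)},\dots,\chi^{(T)}\bigr)\in\mathcal B^{34\eta}\Bigr]+o(1).
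\]
\end{theorem}

The proof is in Appendix~\ref{app:exch}, and its idea is as follows.
Split the law of each entry of $X$ into a symmetric and an antisymmetric part.
Because the entry is centered, the antisymmetric part acts on smooth functions with strength about $1/(nq)$.
Eigenvalues do not change when the signs of one row and column are reversed, so a set of edges carrying antisymmetric parts contributes only if it has even degree at every node.
Such sets are unions of cycles, and the cycles of length $k$ contribute about $n^k(nq)^{-k}=q^{-k}$ in total.
Even moments are never approximated.
Whatever shift or fluctuation they cause is shared by the signflipped copies.

Exchangeability determines the distribution of ranks only in the absence of ties.
In sparse graphs the copies share their dominant fluctuation, so ties must be ruled out using the signs alone.
This is done in Appendix~\ref{app:ties}.

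\begin{theorem}[Absence of Ties]
\label{thm:ties}
Under Assumption~\ref{as:model}, for every fixed $b>0$,
\[
\Pr\Bigl[\,\bigl|\|R^{(1)}\circ N\|-\|R^{(2)}\circ N\|\bigr|\le b\eta\Bigr]\to0.
\]
\end{theorem}

\subsection{Eigenvalues of the Normalized Adjacency Matrix}

The next theorem, proved in Appendix~\ref{app:stick}, shows that the first eigenvalue to be discarded follows the noise edge at the same resolution.

\begin{theorem}[Outliers and Sticking]
\label{thm:stick}
Under Assumptions~\ref{as:model} and~\ref{as:crit}, there is $\delta=\ell^{-C}$ such that, with probability tending to one and for both signs, exactly $k_\pm$ eigenvalues of $\pm L$ exceed $E_*+\delta$ and
\[
\bigl|\lambda_{k_\pm+1}(\pm L)-\lambda_1(\pm N)\bigr|\le60\eta.
\]
\end{theorem}

\subsection{Main Result: Exact Calibration of NetFlipPA}
\label{sec:main}

\begin{theorem}[NetFlipPA Is Asymptotically Exact]
\label{thm:main}
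Suppose that Assumption~\ref{as:model} holds, and run Algorithm~\ref{alg} with deflation, or without it if \eqref{eq:weak} holds.
The following statements hold uniformly over $1\le r\le T\le n$.
\begin{enumerate}
\item[(a)] The cutoff is an exact upper confidence bound for the noise floor:
\[
\Pr\bigl[\|N\|\le\bar\chi\bigr]=\frac r{T+1}+o(1).
\]
\item[(b)] If Assumption~\ref{as:crit} also holds, then $\Pr[\hat k_+\ge k_+,\ \hat k_-\ge k_-]=1-o(1)$ and
\[
\Pr\bigl[(\hat k_+,\hat k_-)=(k_+,k_-)\bigr]=\frac r{T+1}+o(1).
\]
\item[(c)] If $\alpha=1/2$, then even without Assumption~\ref{as:crit},
\[
\Pr\bigl[1+\hat k_++\hat k_-\le\rank P\bigr]\ge\frac r{T+1}-o(1).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}.
It shows that the conditional probability, given the network, that a signflipped norm falls below the first discarded eigenvalue in magnitude is asymptotically uniform on $[0,1]$.
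In a DCSBM the number of communities is at least $\rank P$, so part (c) gives a lower confidence bound for it.

\begin{remark}[Choosing $T$ and the Quantile]
The choice $r=T=19$ gives an asymptotic error probability of five percent, and $r=T\to\infty$ with $T\le n$ gives consistent selection.
It is suggested in \cite{hongcape} that these parameters matter little for large networks because the cutoff concentrates.
The competing eigenvalue, however, concentrates at the same place and at the same rate.
A single trial over-selects with probability tending to $1/2$.
\end{remark}

\section{Related Work}
\label{sec:related}

\subsection{Selecting the Dimension of a Network}

The closest work is \cite{hongcape}, discussed in the introduction.
Its model is dense and has weak signals.
In two respects it is broader than ours, since it places no bound on the number of communities and allows isolated atypical degree parameters.

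Earlier calibrations of extreme eigenvalues rely on the Tracy--Widom law.
The tests of Bickel and Sarkar \cite{bickel} and Lei \cite{lei} concern dense blockmodels.
The limit theorem of Hwang, Lee and Yang \cite{hwang} concerns balanced blockmodels with degrees well above $n^{1/3}$, and the recent eigengap test of Wu et al.\ \cite{wu} requires $n\max P_{ij}\gg n^{2/3}$.
Residual subsampling \cite{han} and stepwise cycle counts \cite{jin} handle sparse heterogeneous networks but require a diverging signal-to-noise ratio.
Bethe--Hessian estimators are consistent even at bounded degree \cite{stephan,dong}, though those results do not calibrate an error probability.
We are not aware of an earlier result that gives the error probability of an extreme-eigenvalue rule at polylogarithmic degree, or for degree-normalized matrices of sparse DCSBMs.

\subsection{Parallel Analysis and Sparse Random Matrices}

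Dobriban \cite{dobriban} analyzed permutation parallel analysis in high dimensions.
Hong, Sheng and Dobriban \cite{hsd} introduced the signflip version.
They prove type~I error control for symmetric noise without signal, and consistency when the cutoff is raised by a positive margin.
Theorem~\ref{thm:main} needs neither symmetry nor a margin.

For homogeneous sparse matrices with degree at least $n^\epsilon$, Huang and Yau \cite{huangyau} prove a Tracy--Widom law around a random edge, following \cite{leeschnelli,hly,heknowles}.
That route requires constructing the random edge and proving rigidity around it.
Signflipping lets us avoid both steps, which is why we can treat inhomogeneous variances, random normalizations and polylogarithmic degrees together.

Several of our tools have antecedents.
The smallness of resolvent monomials with an unmatched index is used in \cite{schnellixu,hhw,bsx}, where it comes from iterated cumulant expansions and local laws.
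Our parity lemma applies to any smooth function with the right symmetry and needs no local law.
Its proof combines Lindeberg replacement \cite{chatterjee} with the path bounds familiar from the high-temperature Ising expansion \cite{fisher}.
The recursive moment estimate in Lemma~\ref{lem:local} follows the pattern of \cite{leeschnelli}, and the leave-one-out argument in Lemma~\ref{lem:resid} follows \cite{afwz}.
Theorem~\ref{thm:ties} adapts the Malliavin method for bounding densities to random signs; see \cite{nualart,npr}.
Eigenvalue sticking for Wigner matrices is due to Knowles and Yin \cite{knowlesyin}.
Beyond textbook facts, the only external result that we use is the norm bound in Lemma~\ref{lem:norm}.

\section{Conclusion}
\label{sec:conclusion}

Signflipping is not a symmetry of a random network, yet it calibrates the extreme eigenvalues as if it were.
NetFlipPA therefore has a known asymptotic error probability, set by $r$ and $T$ alone, across sparse and dense networks and across weak and strong communities.

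The results have limits.
They are asymptotic, and our constant $C_0$ is large, so they do not quantify the error at practical sample sizes.
We do not know whether exactness persists for degrees of order $\log n$, or when hubs localize the edge eigenvectors.
The parity lemma uses no lower bound on the variances and no delocalization, so it may be of use for the latter question.
It would also be useful to treat graphs with a deleted diagonal, for which the expected adjacency matrix is no longer of low rank.

\appendix

\section{Supporting Lemmas}

Assumption~\ref{as:model} is in force throughout the appendices.
Besides $\eta=\ell^{C_1}/n$, we use the larger scale $\tau\coloneqq\ell^{24C_1}/n$.
Since $n\ge q^2$ and $q\ge\ell^{100C_1}$, we have $q\ge(n\tau)^4$ and $\tau\le1/q$.
No exponent hidden in $\lesssim$ depends on $C_1$, and $C_1$ is chosen last.
Fixed negative powers of $n\eta$ or $q$ therefore absorb all such factors.
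Multiplicative constants, including those depending on a fixed $T$, are absorbed by $\ell\to\infty$.

Let $\sigma^2\coloneqq\max_i\sum_jS_{ij}$.
Since $\Var A_{ij}\le P_{ij}$, the assumptions give
\begin{equation}
\label{eq:basic}
\|W^{\pm1}\|\le\ell^{|\alpha|},\qquad |X_{ij}|\lesssim1/q,\qquad 1\lesssim nS_{ij}\lesssim1,\qquad 1/\ell\le E_*\le2\sigma\lesssim1.
\end{equation}

\subsection{The First-Order Edge}

\begin{lemma}[Known Norm Bound]
\label{lem:norm}
Let $H$ be symmetric with independent centered entries on and above the diagonal, with variances $S_{ij}\le s^2$ and $|H_{ij}|\le b$.
For $t>0$, with probability at least $1-ne^{-t}$,
\[
\|H\|\le E_*+C\bigl(\sqrt{\sigma s}\,(\log n)^{3/4}+s\sqrt t+b^{1/3}(\sigma t)^{2/3}+bt\bigr).
\]
\end{lemma}

This combines \cite[Corollary~2.7]{bvh} and \cite[Corollary~2.2]{bbvh} with Lehner's formula \cite{lehner}, which gives the norm of the free model as $\inf_{Z>0}\lambda_1(Z^{-1}+\E HZH)$.
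Taking $Z=\diag(m)$ bounds this infimum by $E_*$.
In particular, with overwhelming probability,
\begin{equation}
\label{eq:norm}
\max\{\|X\|,\|R\circ X\|\}\le E_*+\ell^Cq^{-1/3}.
\end{equation}

\begin{lemma}
\label{lem:edge}
The minimizer in \eqref{eq:edge} exists, is unique, and satisfies $1/m+Sm=E_*\one$.
\begin{enumerate}
\item[(a)] Let $g\in(0,\infty)^n$ satisfy $\|1/g+Sg-E\one\|_\infty\le\epsilon$.
Then $E\ge E_*-\epsilon$.
Moreover, there is $C$ such that if $\epsilon_1\coloneqq\epsilon+|E-E_*|\le\ell^{-C}$, then $\|g-m\|_\infty\lesssim\sqrt{\epsilon_1}$.
\item[(b)] Suppose that $1/b\le nS_{ij}\le b$ for a constant $b$, and that for each $i$ at least $n/(b\ell)$ indices $j$ satisfy $n\max_k|S_{ik}-S_{jk}|\le b/\ell$.
Then the bound $\|m\|_\infty\le\ell$ holds automatically for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The objective in \eqref{eq:edge} is convex and tends to infinity at the boundary of its domain, so a minimizer $m$ exists.
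The optimality condition gives $f\ge0$ with $\langle f\rangle=1$, supported on the maximizing indices, such that $f=m^2\,Sf$.
Since $S$ has positive entries, $f$ is positive and every index is maximizing.
For every $g>0$ it follows that
\[
\bigl\langle f\,(1/g+Sg-E_*\one)\bigr\rangle=\bigl\langle(Sf)\,(g-m)^2/g\bigr\rangle.
\]
This proves uniqueness and $E\ge E_*-\epsilon$.

In (a) we have $(Sf)_i\gtrsim1$ and $\langle g\rangle\lesssim(Sg)_1\lesssim1$.
The identity and the Cauchy--Schwarz inequality give $\langle|g-m|\rangle\lesssim\sqrt{\epsilon_1}$.
Subtracting the equations for $g$ and $m$ yields $\|1/g-1/m\|_\infty\lesssim\sqrt{\epsilon_1}$.
Once the left side is at most $1/(2\ell)$, we have $g_i\le2\ell$, and (a) follows.

For (b), the matrix $\diag(m)S\diag(m)$ has the positive eigenvector $f/m$ with eigenvalue $1$, so its norm is $1$.
Testing it on $m$ gives $\langle m^2\rangle\le b$.
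The indices $j$ in the hypothesis therefore satisfy $|1/m_i-1/m_j|\le b^{3/2}/\ell$.
If $m_i>\ell$, all of them have $m_j\ge\ell/(1+b^{3/2})$, and then $\langle m^2\rangle\to\infty$, a contradiction.
\end{proof}

Fix $\delta=\ell^{-C}\le\ell^{-4}$ so small that $\epsilon_1\le2\delta$ in part (a) forces $\|g-m\|_\infty\le\ell^{-2|\alpha|-2}$.
Put $\Gamma\coloneqq8/\delta$ and $J\coloneqq[E_*-\delta,E_*+\delta]$.

\subsection{Smooth Cutoffs}

We treat the degree fluctuations and the noise matrix as separate variables $y$ and $h$, both symmetric matrices.
With $y=X/q$ we have $d_i/\mu_i-1=\sum_jc_{ij}y_{ij}$, where $c_{ij}=\bar d/(\mu_iW_{ii}W_{jj})\lesssim1$.
Fix a smooth $\varphi:\R\to[1/2,2]$ that equals $(1+s)^{2\alpha}$ near $s=0$.
Fix also a smooth nonincreasing $\phi$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.
Choose both so that their $k$-th derivatives are bounded by $C^{k+1}(k!)^2$.
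Define
\[
v_i(y)\coloneqq\varphi\Bigl(\sum_jc_{ij}y_{ij}\Bigr),\qquad V(y)\coloneqq\diag(v(y)).
\]
By Bernstein's inequality, $\max_i|d_i/\mu_i-1|\lesssim1/q$ with overwhelming probability.
On that event $V(X/q)$ is the matrix $V$ of the main text and $\|V-I\|\lesssim1/q$.
We henceforth write $V$ for $V(y)$, so that $1/2\le V\le2$ always.
Set
\[
K_E\coloneqq EV-h,\qquad G=G(E)\coloneqq K_E^{-1},\qquad g_i\coloneqq G_{ii},\qquad \lambda(h)\coloneqq\lambda_1(V^{-1/2}hV^{-1/2}).
\]
Then $K_E>0$ exactly when $E>\lambda(h)$, and in that case $\lambda_n(K_E)/(E-\lambda(h))\in[1/2,2]$.

Let $p=\lceil3\log n\rceil$, so that $n2^{-p}\le1/4$.
For $K>0$ with inverse $G$, and a scale $\rho\in[\eta/2,\tau]$, define
\[
\xi_\rho\coloneqq\tr(\rho G)^p,\qquad
\zeta\coloneqq\sum_i(G_{ii}/\Gamma)^p,\qquad
\vartheta_\rho(K)\coloneqq\phi(\xi_\rho),\qquad
\Theta_\rho(K)\coloneqq\phi(\xi_\rho)\phi(\zeta).
\]
Set $\vartheta_\rho=\Theta_\rho=0$ if $K$ is not positive definite.
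The function $\vartheta_\rho(K_E)$ is nondecreasing in $E$, vanishes unless $K_E\ge\rho$, and equals $1$ if $K_E\ge2\rho$.
The factor $\phi(\zeta)$ vanishes unless $\max_ig_i\le\Gamma$ and equals $1$ if $\max_ig_i\le\Gamma/2$.

Let $E_a=a\eta$.
For integers $a$ with $E_{a-1},E_a\in J$, define the \emph{windows}
\[
w_a(y,h)\coloneqq\Theta_\eta(K_{E_{a-1}})\bigl[\vartheta_{4\eta}(K_{E_a})-\vartheta_{4\eta}(K_{E_{a-1}})\bigr].
\]
They are nonnegative and $\sum_aw_a\le1$.
If the bracket is nonzero, then $K_{E_a}\ge4\eta$ and $\lambda_n(K_{E_{a-1}})\le8\eta$, so
\begin{equation}
\label{eq:window}
K_{E_{a-1}}\ge2\eta,\qquad 4\eta\le\lambda_n(K_{E_a})\le10\eta,\qquad 2\eta\le E_a-\lambda(h)\le17\eta.
\end{equation}
In particular, each point lies in the support of at most $16$ windows.

We index entries by pairs $e=\{j,k\}$, including loops, and write $\partial_e$ for the derivative in $h_e$.
Let $\Delta_e=\partial_eh$, and define the symmetric gradient $\nabla F$ by $\partial_eF=\tr(\Delta_e\nabla F)$.
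A function of the entries of one or more symmetric matrices is \emph{tame} if its partial derivatives of each order $k\le40\log n$ are bounded everywhere by $\ell^{C(k+1)}$.

\begin{lemma}
\label{lem:smooth}
Let $E\in J$, and let $F$ be $\Theta_\rho(K_E)$ times a product of at most two entries of $G(E)$.
Then $F$ is a tame function of $(y,h)$, and $|\partial_EF|+|\partial_E\partial_eF|\lesssim1/\rho$.
The matrix $-\nabla\Theta_\rho$ is positive semidefinite with trace $\lesssim1/\rho$.
The functions $w_a$ and $w_aG_{ij}(E_a)G_{kl}(E_a)$ are tame.
\end{lemma}

\begin{proof}
The function $\Theta_\rho$ vanishes near the boundary of the positive definite cone, so it is smooth.
Its derivatives are supported where $\xi_\rho\le1$ and $\zeta\le1$.
There, the matrices $B_s\coloneqq\rho^{s-1}G^s$ with $s\ge1$ satisfy $0\le B_s\le G\le1/\rho$.
Hence
\[
|(B_s)_{ij}|\le\sqrt{g_ig_j}\le\Gamma,\qquad |(B_sVB_t)_{ij}|\le2\rho^{-1}\sqrt{g_ig_j}.
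\]
Differentiating in an entry of $K$ replaces a factor $G$ by $-G\Delta_eG$.
For $k\ge1$, a $k$-th derivative of $G_{ij}$, $\xi_\rho$ or $g_i^p$ is thus a sum of at most $(2(p+k))^k$ monomials in the entries of the $B_s$.
These monomials are bounded by $\Gamma^{k+1}$, $\Gamma^k$ and $g_i^p\Gamma^k$, respectively.
The chain rule for a $k$-th derivative has at most $k^k$ terms, and $y_e$ affects at most two diagonal entries of $K_E$.
Since $p,k,\Gamma\lesssim1$, tameness follows.

A derivative in $E$ replaces a factor $G$ by $-GVG$.
By the second bound above, and since $|\partial_E\xi_\rho|\le2p/\rho$, this costs a factor $\lesssim1/\rho$.
Next,
\begin{equation}
\label{eq:grad}
\nabla\xi_\rho=pB_{p+1},\qquad
\nabla\zeta=\sum_i\gamma_i\,G\be_i\be_i'G,\qquad
\gamma_i\coloneqq p\,g_i^{p-1}/\Gamma^p,\qquad \sum_i\gamma_ig_i\le p.
\end{equation}
Both gradients are positive semidefinite, with diagonal entries at most $p\Gamma$ and trace at most $p/\rho$.
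As $\phi$ is nonincreasing, this proves the claim about $\nabla\Theta_\rho$.

On the support of $\Theta_\eta(K_{E_{a-1}})$, both $G(E_{a-1})$ and $G(E_a)\le G(E_{a-1})$ have diagonal entries at most $\Gamma$.
Derivatives of $\vartheta_{4\eta}$ are supported where $\xi_{4\eta}\le1$.
The same bounds therefore apply to the windows.
\end{proof}

\subsection{The Parity Lemma}

Consider functions $F(y,h^0,\dots,h^T)$ with $T$ fixed.
Under $\E$, substitute $y=X/q$, $h^0=X$ and $h^t=R^{(t)}\circ X$ for $t\ge1$.
Under $\E_{\mathrm{sym}}$, substitute $h^0=R^{(0)}\circ X$ instead and leave the other arguments as they are.
Say that $F$ has \emph{parity} $O\subset\{1,\dots,n\}$ if replacing $h^0$ by $\Sigma h^0\Sigma$ multiplies $F$ by $\prod_{i\in O}\Sigma_{ii}$, for every diagonal sign matrix $\Sigma$.

\begin{lemma}[Parity]
\label{lem:parity}
Let $F$ be tame with parity $O$.
\begin{enumerate}
\item[(a)] If $O$ is empty, then $\E F-\E_{\mathrm{sym}}F\lesssim1/q$.
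\item[(b)] If $|O|=2j$ with $j\in\{1,2\}$, then $\E F\lesssim(nq)^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under both laws, the vectors $(y_e,h^0_e,\dots,h^T_e)$ are independent across $e$.
Let $\pi_e$ and $\bar\pi_e$ be their distributions under $\E$ and $\E_{\mathrm{sym}}$, and let $\nu_e=\pi_e-\bar\pi_e$.
The reflection $h^0_e\mapsto-h^0_e$ preserves $\bar\pi_e$ and reverses the sign of $\nu_e$.

All moments of $\nu_e$ of order at most two vanish, except that $\int y_eh^0_e\,d\nu_e=S_e/q$.
Also $\E|X_e|^3\lesssim1/(nq)$.
By Taylor's formula with integral remainder, integrating a function against $\nu_e$ amounts to integrating its second and third derivatives against signed measures of total variation $\lesssim1/(nq)$.

A \emph{labeling} assigns one of $\pi_e,\bar\pi_e,\nu_e$ to each $e$, and its \emph{value} is the integral of $F$ against the product measure.
Let $k_0=\lceil10\log n\rceil$.
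By tameness, there are $\varepsilon=\ell^C/(nq)$ and $a\lesssim1$ such that a labeling with $k\le k_0$ labels of type $\nu$ has absolute value at most $a\varepsilon^k$.
We have $2n\varepsilon\le e^{-1}$.

Call a node $i$ a \emph{defect} if the number of non-loop $\nu$-edges at $i$, plus $1$ if $i\in O$, is odd.
Suppose that $i$ is a defect and that no non-loop edge at $i$ has label $\pi$.
Reflecting $h^0_e$ on all non-loop edges at $i$ is conjugation by a sign matrix, and it reverses the sign of the value.
The value is therefore zero.

Now take any labeling with a defect $i$, and let $e_1,\dots,e_s$ be the non-loop $\pi$-edges at $i$.
Write
\begin{equation}
\label{eq:telescope}
\prod_{u}\pi_{e_u}=\prod_u\bar\pi_{e_u}+\sum_{t=1}^s\Bigl(\prod_{u<t}\bar\pi_{e_u}\Bigr)\nu_{e_t}\Bigl(\prod_{u>t}\pi_{e_u}\Bigr).
\end{equation}
The first term contributes zero.
Each other term has one more $\nu$-edge, and the defect at $i$ moves to the other endpoint of that edge.
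If that endpoint was already a defect, both defects disappear.

Let $b(k,j)$ be the largest absolute value of a labeling with $k$ $\nu$-edges and $2j$ defects, divided by $a\varepsilon^k$.
Then $b(k,j)\le1$, and for $k<k_0$ and $j\in\{1,2\}$ we have shown that
\[
b(k,j)\le n\varepsilon\,b(k+1,j)+3\varepsilon\,b(k+1,j-1).
\]
Downward induction on $k$ gives $b(k,j)\le(6\varepsilon)^j+(2n\varepsilon)^{k_0-k}$.
For $k\le1$ the last term is at most $n^{-9}$, which is negligible.
Taking $k=0$ proves (b).

For (a), apply \eqref{eq:telescope} to the set of all edges.
This writes $\E F-\E_{\mathrm{sym}}F$ as a sum of labelings with one $\nu$-edge.
The $n$ loops contribute at most $a\varepsilon$ each.
Every other edge creates two defects and contributes at most $a\varepsilon\,b(1,1)\lesssim\varepsilon^2$.
The total is $\lesssim n\varepsilon+n^2\varepsilon^2\lesssim1/q$.
\end{proof}

\subsection{A Local Law above the Spectrum}

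\begin{lemma}
\label{lem:local}
Let $y=X/q$, and let $h$ be $\pm X$ or $\pm R\circ X$.
Let $\rho\in\{\eta,\tau\}$ and $\Psi_\rho\coloneqq(n\rho)^{-1/6}$.
With overwhelming probability, $\lambda(h)-E_*\lesssim\Psi_\rho$, and every $E\in J$ with $K_E\ge\rho$ satisfies
\[
\|g(E)-m\|_\infty\le\ell^{-2|\alpha|-2},\qquad
\|g(E)-m\|_\infty\lesssim(\Psi_\rho+|E-E_*|)^{1/2}.
\]
On this event, $\max_ig_i(E)\le\Gamma/4$ for all such $E$, and $\sum_aw_a=1$ when $\rho=\eta$.
\end{lemma}

\begin{proof}
Fix $i$ and $E\in J$, and write $\Theta=\Theta_{\rho/2}(K_E)$.
By $K_EG=I$,
\[
Z\coloneqq\Theta\bigl(Ev_ig_i-1-g_i(Sg)_i\bigr)=\Theta\sum_j(h_{ij}G_{ij}-S_{ij}g_ig_j).
\]
The first expression shows that $Z$ is tame.

We have $\E h_e=0$, $\E h_e^2=S_e$ and $|\E h_ey_e|\le S_e/q$.
For a function $f$ of $(y_e,h_e)$, Taylor expansion at the origin therefore gives
\[
\E[h_ef]-S_e\E[\partial_ef]\lesssim\frac1{nq}\sup\bigl(|Df|+|D^2f|\bigr),
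\]
where the supremum is over $|y_e|,|h_e|\lesssim1/q$.
Apply this conditionally on the other entries, with $e=\{i,j\}$ and $f=\Theta G_{ij}Z^{2k-1}$, where $k$ is a constant multiple of $\log n$.
Changing one edge variable in this range changes $Z$ by at most some $\epsilon\lesssim1/q$.
The errors, summed over $j$, are thus $\lesssim q^{-1}\E(|Z|+\epsilon)^{2k-3}$.

In the main terms, $\partial_eG_{ij}=g_ig_j+G_{ij}^2$ for $j\ne i$, and $\partial_eG_{ii}=g_i^2$ for $j=i$.
The products $g_ig_j$ cancel, and every remaining term contains a factor $S_{ij}G_{ij}$.
On the support of $\Theta$ we have $\sum_jG_{ij}^2\le2\Gamma/\rho$, so $\sum_jS_{ij}|G_{ij}|\lesssim(n\rho)^{-1/2}$.
Writing $z=(\E Z^{2k})^{1/(2k)}$, we obtain
\[
z^{2k}\lesssim(n\rho)^{-1/2}(z+\epsilon)^{2k-3}.
\]
Either $z\le k\epsilon$ or $(z+\epsilon)^{2k-3}\le9z^{2k-3}$, and in both cases $z\lesssim\Psi_\rho$.
Markov's inequality, a union bound and the bound on $\partial_EZ$ from Lemma~\ref{lem:smooth} show that $Z\lesssim\Psi_\rho$ for all $i$ and all $E\in J$, with overwhelming probability.
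We work on this event, assuming also \eqref{eq:norm} and $\|V-I\|\lesssim1/q$.

The set $\{E\in J:K_E\ge\rho\}$ is an interval $[E^-,E_*+\delta]$.
At its right endpoint, $K_E\ge\delta/2$, so $\max_ig_i\le\Gamma/4$.
At any point of the interval where $\max_ig_i\le\Gamma/2$, we have $\Theta=1$.
Dividing by $g_i\ge1/(K_E)_{ii}\gtrsim1$ then gives $\|1/g+Sg-E\one\|_\infty\lesssim\Psi_\rho$.
Lemma~\ref{lem:edge} and the choice of $\delta$ give both bounds on $g-m$, and hence $\max_ig_i\le\ell+1\le\Gamma/4$.
By continuity, these bounds hold on the whole interval.

Lemma~\ref{lem:edge} also gives $E^-\ge E_*-\ell^C\Psi_\rho$.
Thus $E^-$ is interior to $J$, so $\lambda_n(K_{E^-})=\rho$ and $\lambda(h)\ge E^--2\rho$.
The upper bound on $\lambda(h)$ follows from \eqref{eq:norm}.
Finally, the brackets in the windows now sum to $1$.
By \eqref{eq:window}, $\Theta_\eta(K_{E_{a-1}})=1$ whenever the bracket is nonzero.
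\end{proof}

\subsection{The Signal That Remains in \texorpdfstring{$M$}{M}}

\begin{lemma}
\label{lem:resid}
With overwhelming probability, $M=V^{-1/2}(X+Y)V^{-1/2}$, where $\rank Y\lesssim1$ and $\|Y\|_{\max}\lesssim1/n$.
\end{lemma}

\begin{proof}
All bounds below hold with overwhelming probability.
Write $L=N+Y_0+Z$, where
\[
Z=V^{-1/2}BV^{-1/2},\qquad B=q^{-1}W\bigl(P-\mu\mu'/\one'\mu\bigr)W,
\]
and $Y_0$ accounts for replacing $\mu$ by $\bd$.
Degree concentration gives $\|Y_0\|_{\max}\lesssim1/n$, and \eqref{eq:norm} gives $\|X\|,\|N\|\le3\sigma$.
Let $\Pi$ be the orthogonal projection onto the range of $V^{-1/2}WU$.
Then $Z=\Pi Z\Pi$ and $\|\Pi\|_{2,\infty}\lesssim n^{-1/2}$.
Without deflation, \eqref{eq:weak} gives $\|Z\|_{\max}\le\|Z\|\,\|\Pi\|_{2,\infty}^2\lesssim1/n$, which proves the lemma.
We now treat deflation.

\emph{The deflation level.}
Since $\|B\|_{\max}\lesssim q/n\le1/q$, we have $\|L\|_{2,\infty}\lesssim1$.
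For a row $i$ attaining $\sigma$, the sum $\sum_j(X_{ij}+B_{ij})^2$ has mean at least $\sigma^2$ and independent terms of size $\lesssim q^{-2}$.
It therefore exceeds $\sigma^2/2$, and so $\frac12\sigma\log n\le\kappa\lesssim1$.
Let $\hat\Pi$ project onto the deflated eigenvectors.
Since $\kappa>\|N\|$, we have $\rank\hat\Pi\le\rank(L-N)\le\ell^2+1$.
This proves the rank bound.

\emph{Powers of $N$.}
Let $z=V^{\pm1/2}\bar z$, where $\bar z$ is deterministic and $\|\bar z\|_\infty\lesssim n^{-1/2}$.
We claim that
\begin{equation}
\label{eq:powers}
\|N^kz\|_\infty\lesssim n^{-1/2}\bigl(O(\sigma\sqrt{\log n})\bigr)^k\qquad\text{for all }k\ge0.
\end{equation}
For $k>\log n$ this follows from $\|N\|\le3\sigma$.
Otherwise, $N^kz$ is obtained from $\bar z$ by successive multiplications by $X$ and $V^{\pm1/2}$.
Let a superscript $(i)$ indicate that row and column $i$ of $X$ have been set to zero, including in $V$.
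For each intermediate vector $x$, put $a(x)=\max\{\|x\|_\infty,\max_i\|x-x^{(i)}\|\}$.
We have $\|V^{\pm1/2}-(V^{(i)})^{\pm1/2}\|_\F\lesssim1/q$, so multiplication by $V^{\pm1/2}$ at most triples $a$.
For multiplication by $X$, both $|(Xx)_i|$ and $\|Xx-X^{(i)}x^{(i)}\|$ are at most
\[
|\be_i'Xx^{(i)}|+3\|X\|\,a(x).
\]
The vector $x^{(i)}$ is independent of row $i$, and $\|x^{(i)}\|_\infty\le2a(x)$.
Bernstein's inequality bounds the first term by $O(\sigma\sqrt{\log n})\,a(x)$, which proves \eqref{eq:powers}.

\emph{Deflated eigenvectors.}
Let $Lu=\lambda u$ with $\|u\|=1$ and $|\lambda|>\kappa$.
Since $\bd=\mu+(A-P)\one$ and $\mu$ lies in the range of $U$,
\[
(L-N)u=V^{-1/2}WUa+bNz_0,\qquad z_0=n^{-1/2}V^{1/2}W^{-1}\one,\qquad b=-\sqrt n\,\frac{\bd'WV^{-1/2}u}{\one'\bd},
\]
for some vector $a$.
Here $b\lesssim1$, and $\|a\|\lesssim|\lambda|$ because $\|(L-N)u\|\le2|\lambda|$.
Apply \eqref{eq:powers} to $z_0$ and the columns of $V^{-1/2}WU$ in the series $u=\sum_{k\ge0}\lambda^{-k-1}N^k(L-N)u$.
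This gives $\|u\|_\infty+\|Nu\|_\infty\lesssim n^{-1/2}$.
With $N_1=N+Y_0$, it follows that
\[
\|\hat\Pi\|_{2,\infty}+\|N_1\hat\Pi\|_{2,\infty}\lesssim n^{-1/2}.
\]

\emph{Conclusion.}
Let $\bar\Pi=I-\hat\Pi$, so that $M-N=Y_0-N_1\hat\Pi+Z\bar\Pi$.
The entries of $N_1\hat\Pi=(N_1\hat\Pi)\hat\Pi$ are $\lesssim1/n$.
Next, $\|Z\bar\Pi\|\le\kappa+\|N_1\|\lesssim1$, so $\|Z\bar\Pi\|_{2,\infty}\le\|\Pi\|_{2,\infty}\|Z\bar\Pi\|\lesssim n^{-1/2}$.
Because $L$ commutes with $\hat\Pi$,
\[
\bar\Pi Z=Z\bar\Pi+\hat\Pi N_1-N_1\hat\Pi,
\]
and hence $\|\bar\Pi Z\|_{2,\infty}\lesssim n^{-1/2}$.
Finally, $\|Z\bar\Pi\|_{\max}\le\|\Pi\|_{2,\infty}\|\bar\Pi Z\|_{2,\infty}\lesssim1/n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exch}}
\label{app:exch}

For an array $\mathbf a=(a_{t,\pm})_{0\le t\le T}$ of window indices, let $z(\mathbf a)\in\R^{T+1}$ have coordinates $\max\{E_{a_{t,+}},E_{a_{t,-}}\}$.
Define
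\[
F(y,h^0,\dots,h^T)\coloneqq\sum_{\mathbf a:\ z(\mathbf a)\in\mathcal B^{17\eta}}\ \prod_{t=0}^Tw_{a_{t,+}}(y,h^t)\,w_{a_{t,-}}(y,-h^t).
\]
Each point lies in the support of boundedly many terms.
Thus $F$ is tame, uniformly in $\mathcal B$.
It has empty parity and takes values in $[0,1]$.

By \eqref{eq:window}, $F$ vanishes unless the vector $(\|V^{-1/2}h^tV^{-1/2}\|)_t$ lies in $\mathcal B^{34\eta}$.
If that vector lies in $\mathcal B$ and Lemma~\ref{lem:local} holds for every $\pm h^t$, then $F=1$.
The left side in the theorem is therefore at most $\E_{\mathrm{sym}}F+o(1)$, and Lemma~\ref{lem:parity}(a) bounds this by $\E F+o(1)$.
It remains to show that replacing $R^{(t)}\circ X$ by $R^{(t)}\circ(X+Y)$, for $t=1,\dots,T$, changes $\E F$ by $o(1)$.
We make these replacements one at a time, and regard $F$ as a function of a single argument $h=h^t$.

\subsection{A Nuclear Norm Bound}

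We claim that at every point there is a matrix $\mathcal H$ with
\begin{equation}
\label{eq:nuclear}
\mathcal H_{jk}=\partial_{\{j,k\}}^2F\quad(j\ne k),\qquad\|\mathcal H\|_*\lesssim\sqrt{n/\eta}.
\end{equation}
By the chain rule, $\partial_e^2F$ is a combination of boundedly many terms $\partial_e^2\Xi$ and $\partial_e\Xi\,\partial_e\tilde\Xi$, with bounded coefficients that do not depend on $e$.
Each of $\Xi,\tilde\Xi$ is $\xi_\eta$, $\xi_{4\eta}$ or $\zeta$, evaluated at some $E_aV\pm h$.
Whenever a coefficient is nonzero, the statistics in its term are at most $1$, and the corresponding inverses satisfy $\max_ig_i\le\Gamma$ and $\|G\|\le1/\eta$.

Write $|B|_{\mathrm d}$ for the Euclidean norm of the diagonal of $B$.
For $B,\tilde B\ge0$, the matrices with entries $B_{jj}\tilde B_{kk}$ and $B_{jk}\tilde B_{jk}$ both have nuclear norm at most $|B|_{\mathrm d}|\tilde B|_{\mathrm d}$.
Indeed, the first has rank one and the second is positive semidefinite.
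This applies to
\[
\tr(B\Delta_e\tilde B\Delta_e)=B_{jj}\tilde B_{kk}+B_{kk}\tilde B_{jj}+2B_{jk}\tilde B_{jk},\qquad
\tr(B\Delta_e)\tr(\tilde B\Delta_e)=4B_{jk}\tilde B_{jk}.
\]
We now go through the terms.

\begin{enumerate}
\item By \eqref{eq:grad}, $|\nabla\Xi|_{\mathrm d}^2\le p^2\Gamma/\eta$.
The products $\partial_e\Xi\,\partial_e\tilde\Xi$ thus contribute $\lesssim1/\eta\le\sqrt{n/\eta}$.

\item We have $\partial_e^2\xi_\rho=p\sum_{s=1}^{p+1}\tr(B_s\Delta_eB_{p+2-s}\Delta_e)$ and $|B_s|_{\mathrm d}^2\le\Gamma\tr B_s$.
Since $s\mapsto\tr B_s$ is log-convex,
\[
\tr B_s\,\tr B_{p+2-s}\le\tr B_1\,\tr B_{p+1}\le n\Gamma/\rho.
\]
These terms contribute $\lesssim\sqrt{n/\eta}$.

\item With $\Pi_i=G\be_i\be_i'G$,
\[
\partial_e^2\zeta=\sum_i\gamma_i\Bigl[2\tr(\Pi_i\Delta_eG\Delta_e)+\frac{p-1}{g_i}\bigl(\tr\Pi_i\Delta_e\bigr)^2\Bigr].
\]
Here $|\Pi_i|_{\mathrm d}\le g_i\sqrt{\Gamma/\eta}$, $|G|_{\mathrm d}\le\Gamma\sqrt n$ and $\sum_i\gamma_ig_i\le p$.
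These terms also contribute $\lesssim\sqrt{n/\eta}$.
\end{enumerate}
This proves \eqref{eq:nuclear}.

\subsection{Adding the Remaining Signal}

Condition on a network for which Lemma~\ref{lem:resid} and \eqref{eq:norm} hold, and put $H=X+sY$ for $s\in[0,1]$.
Then $\|H\|\lesssim1$ and $\|H\|_{\max}\lesssim1/q$.

Choose a basis of maximal volume among the rows of $Y$.
By Cramer's rule, $Y$ is a sum of $\rank Y$ matrices $ab'$ with $\|a\|_\infty\le1$ and $\|b\|_\infty\le\|Y\|_{\max}$.
Since $(ab')\circ H=\diag(a)H\diag(b)$, we get $\|Y\circ H\|\lesssim1/n$.
The same bound holds for the off-diagonal part of $Y\circ H$.

The trapezoid rule gives $\frac12(f(x)-f(-x))=\frac x2(f'(x)+f'(-x))+O(|x|^3\sup|f'''|)$.
Apply it to $\partial_eF$ as a function of $h_e$.
Averaging over the signs,
\[
\frac d{ds}\E_RF(R\circ H)=\sum_eY_e\,\E_R[R_e\,\partial_eF]=\sum_eY_eH_e\,\E_R[\partial_e^2F]+O\Bigl(\ell^C\sum_e|Y_e||H_e|^3\Bigr).
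\]
The error is $\lesssim(nq)^{-1}\|H\|_\F^2\lesssim1/q$, and the loops in the main sum also contribute $\lesssim1/q$.
By \eqref{eq:nuclear} and the duality of the operator and nuclear norms, the other edges contribute $\lesssim n^{-1}\sqrt{n/\eta}=(n\eta)^{-1/2}$.
Integrating over $s$ completes the proof.
\qed

\section{Proof of Theorem~\ref{thm:ties}}
\label{app:ties}

Let $h=R^{(1)}\circ X$, $\tilde h=R^{(2)}\circ X$ and $y=X/q$.
Each of the two norms is the larger of $\lambda(\cdot)$ and $\lambda(-\,\cdot)$, and negating $h$ or $\tilde h$ preserves their joint law with $X$.
It therefore suffices to prove that $\Pr[|\lambda(h)-\lambda(\tilde h)|\le b\eta]\to0$.
Let $\mathcal G$ be the event that Lemma~\ref{lem:local} holds for both matrices at both scales.
We bound the density of $\lambda(h)$ near $\lambda(\tilde h)$ by integrating by parts in the signs $R^{(1)}$.

\subsection{A Lipschitz Version of \texorpdfstring{$\lambda(\tilde h)$}{the Second Edge}}

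Let $\tilde\lambda$ be the nearest point in $[E_*-\delta/2,E_*+\delta/2]$ to
\[
\max\Bigl\{\frac{u'\tilde hu}{u'Vu}:\ \|u\|=1,\ \|u\|_\infty^2\le\Gamma\eta\Bigr\}.
\]
For fixed $R^{(2)}$ and $u$, the ratio has derivative $\lesssim\eta$ in $X_e$ wherever its value lies in this interval.
Thus $\tilde\lambda$ has Lipschitz constant $\lesssim\eta$ in each $X_e$.

On $\mathcal G$ we have $\tilde\lambda=\lambda(\tilde h)$.
To see this, let $\tilde hu=\lambda(\tilde h)Vu$ with $\|u\|=1$, and put $K=(\lambda(\tilde h)+2\eta)V-\tilde h\ge\eta$.
The Cauchy--Schwarz inequality gives $u_i^2\le(K^{-1})_{ii}\,u'Ku\le(\Gamma/4)\,4\eta$, so $u$ is feasible.

\subsection{Integration by Parts}

Fix $|s|\le(b+4)\eta$, and put $E=\tilde\lambda+s$ and $E_1=E+4\tau$.
With $K$ and $G$ formed from $h$, define
\[
F\coloneqq\Theta_\eta(K_E),\qquad\Phi\coloneqq\Theta_\tau(K_{E_1})\,G(E_1).
\]
Regard these as functions of $(X,h)$, with $R^{(2)}$ fixed.
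By Lemma~\ref{lem:smooth} and the Lipschitz bound on $\tilde\lambda$, the functions $F$, $\Phi_e$ and their first derivatives in $h$ are $\lesssim1$, with Lipschitz constants $\lesssim1$ in each $X_e$ and $h_e$.
Any function $f$ with these two properties satisfies
\begin{equation}
\label{eq:decouple}
\E[X_e^2f]/S_e-\E f\lesssim1/q,
\end{equation}
because both terms are within $\lesssim1/q$ of the expectation of $f$ at $X_e=h_e=0$.
The same holds for the weight $X_e^2X_{\tilde e}^2/(S_eS_{\tilde e})$ when $e\ne\tilde e$.

Let $\Phi_e^0$ be $\Phi_e$ evaluated at $h_e=0$, and set $\mathcal Z\coloneqq\sum_eh_e\Phi_e^0/S_e$.
Averaging $h_ef$ over the sign of $h_e$ gives $X_e^2$ times the difference quotient of $f$ over $[-|X_e|,|X_e|]$.
That quotient is within $\lesssim1/q$ of $\partial_ef$.
Together with \eqref{eq:decouple}, this yields
\begin{equation}
\label{eq:ibp}
\E[\mathcal ZF]-\E\tr(\Phi\nabla F)\lesssim n^2/q.
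\end{equation}
In $\E\mathcal Z^2$, the diagonal terms total $\lesssim n^3$.
For $e\ne\tilde e$, averaging over both signs gives the product of the difference quotients of $\Phi_e^0$ in $h_{\tilde e}$ and of $\Phi_{\tilde e}^0$ in $h_e$, times $X_e^2X_{\tilde e}^2/(S_eS_{\tilde e})$.
Therefore
\[
\E\mathcal Z^2\lesssim\E\sum_{e,\tilde e}(\partial_{\tilde e}\Phi_e)^2+n^4/q.
\]

On the support of $\Theta_\tau(K_{E_1})$ we have $K_{E_1}\ge\tau$.
The product rule and Lemma~\ref{lem:smooth} give
\[
\sum_{e,\tilde e}(\partial_{\tilde e}\Phi_e)^2\lesssim\|G(E_1)\|_\F^4+\tau^{-2}\|G(E_1)\|_\F^2.
\]
Moreover,
\[
G(E_1)-G(E_1+\tau)\ge K_{E_1}^{-1}-(K_{E_1}+\tau/2)^{-1}\ge\tfrac\tau3\,G(E_1)^2.
\]
On $\mathcal G$, we have $E_1-E_*\lesssim\Psi_\tau$, so both $g(E_1)$ and $g(E_1+\tau)$ are within $\lesssim(n\tau)^{-1/12}$ of $m$.
Taking traces gives $\|G(E_1)\|_\F^2\lesssim n^2(n\tau)^{-13/12}$.
The complement of $\mathcal G$ is negligible and $q\ge(n\tau)^4$, so $\E\mathcal Z^2\lesssim n^4(n\tau)^{-13/6}$.
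Since $0\le F\le1$, \eqref{eq:ibp} now gives
\begin{equation}
\label{eq:upper}
\E\tr(-\Phi\nabla F)\lesssim n^2(n\tau)^{-13/12}.
\end{equation}

\subsection{Bounding the Probability of a Tie}

The quantity $\tr(-\Phi\nabla F)$ is always nonnegative, because $\Phi$ and $-\nabla F$ are positive semidefinite.
On $\mathcal G$, the function $F$ agrees locally with $\phi(\xi_\eta)$.
Suppose that $\mathcal G$ holds and that $\phi$ has a nonzero derivative at $\xi_\eta$, of magnitude $\beta$.
Then $1/2\le\xi_\eta\le1$ and $K_E\ge\eta$, so $\Phi=G(E_1)\ge(K_E+8\tau)^{-1}$.
The eigenvalues of $K_E$ that are at most $2\eta$ contribute at least $1/4$ to $\xi_\eta$.
By \eqref{eq:grad},
\[
\tr(-\Phi\nabla F)\ge\beta p\cdot\frac14\cdot\frac1{2\eta}\cdot\frac1{10\tau},
\qquad\text{while}\qquad 0\le\partial_EF\le\frac{2\beta p}\eta.
\]
Thus $\partial_EF\le160\tau\tr(-\Phi\nabla F)$ on $\mathcal G$, and \eqref{eq:upper} gives $\E[\one_{\mathcal G}\,\partial_EF]\lesssim n(n\tau)^{-1/12}$.

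If $\mathcal G$ holds and $|\lambda(h)-\lambda(\tilde h)|\le b\eta$, then $F$ increases from $0$ to $1$ as $s$ runs over $[-(b+4)\eta,(b+4)\eta]$.
Integrating over $s$ shows that this event has probability $\lesssim n\eta\,(n\tau)^{-1/12}=\ell^{-C_1}$.
It therefore tends to zero.
\qed

\section{Proof of Theorem~\ref{thm:stick}}
\label{app:stick}

Fix a sign, and let $h=\pm X$ and $y=X/q$.
Put $\iota=1$ for the plus sign and $\iota=0$ for the minus sign.

\subsection{Counting Eigenvalues}

Let $\mathcal L=\bar d^{\,2\alpha-1/2}D^{-\alpha}AD^{-\alpha}$ and $\hat\omega=V^{1/2}\omega/\|V^{1/2}\omega\|$, which is proportional to $D^\alpha\one$.
Then
\[
L=\mathcal L-\frac{\mathcal L\hat\omega\hat\omega'\mathcal L}{\hat\omega'\mathcal L\hat\omega},\qquad\hat\omega'\mathcal L\hat\omega>0.
\]
For $E>0$, consider the quadratic form $E\|x\|^2\mp(x+t\hat\omega)'\mathcal L(x+t\hat\omega)$ in $(x,t)$.
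Completing the square in $t$ shows that it has $n_-(E\mp L)+\iota$ negative eigenvalues.
If we first substitute $x-t\hat\omega$ for $x$ and then complete the square, the count is $n_-(E\mp\mathcal L-E\hat\omega\hat\omega')$.
Conjugating the last matrix by $V^{1/2}$ gives $K_E-\hat Q\Omega_E\hat Q'$, where
\[
\hat Q=[\,WU,\ V\omega\,],\qquad\Omega_E=\diag\bigl(\pm\Lambda/q,\ E/\omega'V\omega\bigr).
\]
Additivity of inertia over Schur complements now gives
\begin{equation}
\label{eq:count}
\#\{k:\lambda_k(\pm L)>E\}=n_-(\mathcal M_E)-n_-(\Omega^\pm)-\iota,\qquad
\mathcal M_E\coloneqq\begin{pmatrix}K_E&\hat Q\\\hat Q'&\Omega_E^{-1}\end{pmatrix}.
\end{equation}
If $K_E>0$, then $n_-(\mathcal M_E)=n_-(\mathcal C_E)$, where $\mathcal C_E\coloneqq\Omega_E^{-1}-\hat Q'G(E)\hat Q$.
The same computation with $\diag(m)^{-1}$ in place of $K_E$ shows that $k_\pm=n_-(\mathcal C^\pm)-n_-(\Omega^\pm)-\iota$.

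\subsection{Off-Diagonal Terms}

Let $b$ and $c$ be columns of $\hat Q$.
Each entry of these vectors is a deterministic number $\lesssim n^{-1/2}$, possibly multiplied by $v_i$.
Expand the square in
\[
\E\sum_aw_a\Bigl(\sum_{i\ne j}b_ic_jG_{ij}(E_a)\Bigr)^2.
\]
The term with indices $i\ne j$ and $k\ne l$ is a coefficient $\lesssim n^{-2}$ times the expectation of $\sum_aw_aG_{ij}(E_a)G_{kl}(E_a)$, possibly multiplied by entries of $v$.
This function is tame, and its parity is the symmetric difference of $\{i,j\}$ and $\{k,l\}$.
By Lemma~\ref{lem:parity}(b), the terms with four distinct indices total $\lesssim q^{-2}$, and those with three total $\lesssim q^{-1}$.
The remaining terms total $\lesssim n^{-2}\,\E\sum_aw_a\|G(E_a)\|_\F^2\lesssim1/(n\eta)$.
The same bound holds at the fixed point $E_1\coloneqq E_*+\delta$, with the single weight $\Theta_\eta(K_{E_1})$.

With overwhelming probability, $\sum_aw_a=1$ and $\Theta_\eta(K_{E_1})=1$.
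Sum the bounds over the $\lesssim1$ pairs of columns and apply Markov's inequality.
With probability tending to one, there is a point $E_0=E_a$ with $w_a>0$ such that the off-diagonal part of $G$ contributes at most $\ell^{-2}$ to $\hat Q'G\hat Q$ in norm, at both $E_0$ and $E_1$.
Lemma~\ref{lem:local} controls the diagonal part.
Using $\|Q\|^2\le2\ell^{2|\alpha|}$ and the choice of $\delta$, we obtain
\begin{equation}
\label{eq:iso}
\|\hat Q'G(E)\hat Q-Q'\diag(m)Q\|+\|\mathcal C_E-\mathcal C^\pm\|=O(\ell^{-2}),\qquad E\in\{E_0,E_1\}.
\end{equation}
By Assumption~\ref{as:crit} and \eqref{eq:count}, exactly $k_\pm$ eigenvalues of $\pm L$ exceed $E_1$, and exactly $k_\pm$ exceed $E_0$.
In particular, $\lambda_{k_\pm+1}(\pm L)\le E_0\le\lambda(h)+17\eta$.

\subsection{The Lower Bound}

Write $K=K_{E_0}$ and $G=K^{-1}$.
Let $\gamma\in[4\eta,10\eta]$ be the least eigenvalue of $K$, with unit eigenvector $u$.
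Let $z$ lie in the negative eigenspace of $\mathcal C_{E_0}$, so that $z'\mathcal C_{E_0}z\le-\|z\|^2/(2\ell)$.
For $t\in\R$, consider the vector $(tu-G\hat Qz,\ z)$.
The quadratic form of $\mathcal M_{E_0}$ on it equals $\gamma t^2+z'\mathcal C_{E_0}z$.

Put $\beta=u'G\hat Qz=u'\hat Qz/\gamma$.
Since $G-G(E_1)\ge K^{-1}-(K+\gamma)^{-1}\ge uu'/(2\gamma)$, \eqref{eq:iso} gives $\gamma\beta^2=O(\ell^{-2})\|z\|^2$.
Lowering $E$ from $E_0$ to $E_0-6\gamma$ decreases $K_E$ by at least $3\gamma$ and changes $\Omega_E^{-1}$ by $\lesssim\eta$.
The quadratic form of $\mathcal M_{E_0-6\gamma}$ on our vector is therefore at most
\[
\gamma t^2-3\gamma(t-\beta)^2-\frac{\|z\|^2}{3\ell}
\le-\gamma(t-\beta)^2+2\gamma\beta^2-\frac{\|z\|^2}{3\ell}
\le-\gamma(t-\beta)^2-\frac{\|z\|^2}{4\ell}.
\]
This is negative unless $t=0$ and $z=0$.
Hence $n_-(\mathcal M_{E_0-6\gamma})\ge n_-(\mathcal M_{E_0})+1$.
By \eqref{eq:count}, $\lambda_{k_\pm+1}(\pm L)>E_0-6\gamma\ge\lambda(h)-60\eta$.
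Since $\lambda(h)=\lambda_1(\pm N)$, the theorem follows.
\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

First fix $T$.
The vector $(\|R^{(t)}\circ N\|)_{t=0}^T$ is exchangeable.
By Theorem~\ref{thm:ties}, its coordinates are pairwise more than $200\eta$ apart with probability $1-o(1)$.
It thus lies in the sets
\[
\Bigl\{z:z_0\ge\max_{t\ge1}z_t+200\eta\Bigr\}\qquad\text{and}\qquad\Bigl\{z:z_0\le\max_{t\ge1}z_t-200\eta\Bigr\}
\]
with probabilities $1/(T+1)+o(1)$ and $T/(T+1)+o(1)$.
Applying Theorem~\ref{thm:exch} to both sets gives
\[
\Pr\Bigl[\|N\|\ge\max_t\chi^{(t)}+132\eta\Bigr]\ge\frac1{T+1}-o(1),\qquad
\Pr\Bigl[\|N\|\le\max_t\chi^{(t)}-132\eta\Bigr]\ge\frac T{T+1}-o(1).
\]
Let $\hat\lambda$ be any function of the network that is within $60\eta$ of $\|N\|$ with probability tending to one.
Define $u\coloneqq\Pr[\|R\circ M\|<\hat\lambda\mid A]$.
Given $A$, the $\chi^{(t)}$ are independent and identically distributed, so
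\[
\E u^T=\Pr\Bigl[\max_t\chi^{(t)}<\hat\lambda\Bigr]\to\frac1{T+1}.
\]
This holds for every fixed $T$.
By the method of moments, the distribution function of $u$ converges uniformly to that of the uniform law on $[0,1]$.

Now let $r\le T$ be arbitrary, and let $\beta$ be the $r$-th smallest of $T$ uniform variables, independent of each other and of $A$.
The event $\bar\chi<\hat\lambda$ says that at least $r$ of the $\chi^{(t)}$ are below $\hat\lambda$.
Therefore, uniformly in $r$ and $T$,
\begin{equation}
\label{eq:final}
\Pr[\hat\lambda\le\bar\chi]=\Pr[u<\beta]=\E\beta+o(1)=\frac r{T+1}+o(1).
\end{equation}
Taking $\hat\lambda=\|N\|$ proves (a).

For (b), take $\hat\lambda=\max\{\lambda_{k_++1}(L),\lambda_{k_-+1}(-L)\}$, which is permitted by Theorem~\ref{thm:stick}.
The event in \eqref{eq:final} is then exactly $\{\hat k_+\le k_+,\ \hat k_-\le k_-\}$.
It remains to rule out under-selection.
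By Lemma~\ref{lem:resid} and the standard bound for matrices with independent bounded entries \cite[Corollary~4.4.8]{vershynin}, $\|R\circ Y\|\lesssim n^{-1/2}$ with overwhelming probability.
Together with \eqref{eq:norm} and a union bound over $T\le n$ trials, this gives $\bar\chi\le E_*+\delta$ with overwhelming probability.
Theorem~\ref{thm:stick} then yields $\hat k_\pm\ge k_\pm$ with probability $1-o(1)$.

For (c), let $\alpha=1/2$.
Then $\mathcal L\hat\omega=q\hat\omega$ and $L=\mathcal L-q\hat\omega\hat\omega'$.
With overwhelming probability $\bar\chi<q$, and then $\mathcal L$ has exactly $1+\hat k_++\hat k_-$ eigenvalues exceeding $\bar\chi$ in magnitude.
If $\|N\|\le\bar\chi$, Weyl's inequality bounds this number by $\rank(\mathcal L-N)\le\rank P$.
Part (a) completes the proof.
\qed

\end{document}
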